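\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\begin{abstract}
We prove that the self-diffusion matrix of the finite range symmetric exclusion process is a real analytic
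function of the density on $[0,1)$ in every dimension, including the recurrent dimensions one and two.
A complex density is encoded in a three-state model, where the problem becomes a weighted energy estimate
for the corrector on a torus. The estimate is obtained by maximizing the energy over a family of
exponential weights and applying Duhamel's formula at the maximizer.
\end{abstract}

\title{Tagged Particles, Tilted Norms and Analyticity in the Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}
Our aim is to show that the diffusion matrix of a tagged particle in the symmetric exclusion process depends
analytically on the density of the surrounding particles. The main cases are dimensions one and two, where the
underlying random walk is recurrent. We introduce a family of weighted norms, called tilted norms, and bound the corrector
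in all of them at once. This bounds the finite volume diffusion matrices on a complex neighborhood
of $[0,1)$ that does not depend on the volume.

\subsection{The tagged particle}
\begin{defn}\label{defn:law}
A \textbf{jump law} is a finitely supported symmetric probability $p$ on $\Z^d\setminus\{0\}$ whose support $\cS$ generates $\Z^d$.
It is \textbf{nondegenerate} unless $d=1$ and $\cS=\{1,-1\}$.
\end{defn}
In the exclusion process, a particle at $x$ jumps to $y$ at rate $p(y-x)$ provided that $y$ is empty. Tag a particle at the origin, and occupy the
other sites independently with probability $\rho$. Kipnis and Varadhan \cite{KV86} proved that the rescaled path of the tagged particle
converges to a Brownian motion. Its covariance $D(\rho)$ is the \emph{self-diffusion matrix}. In the degenerate case the particle is
subdiffusive \cite{Arr83}, and we exclude this case throughout.

Seen from the tagged particle, a configuration $\eta$ lives on the nonzero sites. Let $\eta^{xy}$ be $\eta$ with the entries at $x$ and $y$ exchanged, and let
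\[
(\tau_z\eta)(x)=\eta(x+z)\quad(x\neq-z),\qquad (\tau_z\eta)(-z)=\eta(z).
\]
Then $\tau_{-z}=\tau_z^{-1}$. We write
\[
\delta_{xy}F(\eta)=F(\eta^{xy})-F(\eta),\qquad T_zF=F\circ\tau_z,\qquad \nabla_z=T_z-1.
\]
A \emph{bond} is an unordered pair $b=\{x,y\}$ of nonzero sites with $p_b:=p(y-x)>0$. For $\xi\in\R^d$,
\begin{equation}\label{eqn:variational}
\xi\cdot D(\rho)\xi=\inf_F E_\rho\Big[\sum_b p_b(\delta_bF)^2+\sum_{z\in\cS}p(z)(1-\eta(z))(\xi\cdot z+\nabla_zF)^2\Big],
\end{equation}
where $F$ ranges over local functions and $E_\rho$ is the Bernoulli expectation \cite{Spo90}.

\subsection{Regularity in the density}
No closed formula for $D(\rho)$ is known in general. It appears as a coefficient in the hydrodynamic equations for colored particles \cite{Qua92}, and
its regularity is therefore of interest. Varadhan \cite{Var94} showed that $D$ is Lipschitz when $d\geq3$.
Landim, Olla and Varadhan \cite{LOV01} then proved that $D\in C^\infty([0,1])$ in all dimensions. This is the strongest published
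result that we know. Their method has been adapted to other lattice models \cite{Ber02,Bel05,Sue05}, and
Giunti, Gu, Mourrat and Nitzschner \cite{GGMN} proved smoothness of the bulk diffusion matrix for particle systems in the continuum by another method.
The recursion of \cite{LOV01} also produces the Taylor coefficients of $D$, and the first ones are used to approximate it \cite{MJB}.
Smoothness leaves open whether the Taylor series converges to $D$.

For uniformly elliptic static media, Duerinckx and Gloria \cite{DG16} proved that the homogenized coefficients are analytic under Bernoulli perturbations.
Degenerate media are harder. For instance, Gu and Zhao \cite{GZ} prove that the diffusivity of supercritical percolation is smooth and pose its analyticity as a question.
The form in \eqref{eqn:variational} is degenerate too, because of the factor $1-\eta(z)$.

\subsection{Complex densities}
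As in \cite{LOV01}, a change of density can be viewed as a rotation of the projection ``multiply by $1-\eta(z)$.'' At a complex density this projection
is not orthogonal. The energy identity then contains an error involving the full gradient $\nabla_zF$, whereas the energy controls only
$(1-\eta(z))\nabla_zF$. To compare the two, one must bring a hole to $z$. When $d\leq2$, the cost of doing so grows without bound with the distance to the nearest hole, so the
error cannot simply be absorbed.

We use norms that depend on a real profile $\vp$. The profile plays two roles. It tilts the local density of holes, and it
switches off the complex part of the problem wherever the tilt is not small. We then choose the profile that maximizes the energy of the corrector, subject to
a penalty for each frequency band that it uses. At the maximizer, either the projection is orthogonal or large regions without holes carry very little energy.
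In both cases the energy identity closes. The weighted semigroup estimate that we need is a version of Davies' method \cite{Dav87}.

\subsection{Outline of the article}
Section \ref{sec:results} sets up the finite volume problem and states the main result, Theorem \ref{thm:main}. Tilted norms are introduced in
Section \ref{sec:tilted}. In Section \ref{sec:recast}, we express the self-diffusion matrix at a complex density through these norms. Section \ref{sec:corrector}
states the corrector estimate, Theorem \ref{thm:corrector}, and deduces Theorem \ref{thm:main} from it. Section \ref{sec:smoothing} contains smoothing estimates for the
stirring semigroup, and Section \ref{sec:proof} uses them to prove Theorem \ref{thm:corrector}.

\section{Results}\label{sec:results}

\subsection{The corrector on a torus}
Let $\ell$ be a large even integer, $\T=(\Z/\ell\Z)^d$ and $\Lambda=\T\setminus\{0\}$. We write $|x-y|$ for the nearest neighbor graph distance on $\T$, and
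$B_R=\{x\in\Lambda:|x|\leq R\}$. The notation of Section \ref{sec:intro} makes sense for configurations on $\Lambda$ with values in any finite set.
Unless a weight is indicated, inner products are taken with respect to counting measure. The \emph{stirring operator} is
\[
H=-\sum_bp_b\delta_b,\qquad\text{so that}\qquad 2\la Hf,g\ra=\sum_bp_b\la\delta_bf,\delta_bg\ra .
\]

Let $D_{\ell,n}$ be the self-diffusion matrix on $\T$ when there are $n$ untagged particles. It is given by \eqref{eqn:variational} with $E_\rho$ replaced by
the uniform measure on the $n$-particle configurations in $\{0,1\}^\Lambda$. In particular, $0\leq D_{\ell,n}\leq D(0)$.
We use the following theorem of Landim, Olla and Varadhan; see also \cite[Theorem 1]{Jar06}.

\begin{thm}[\cite{LOV02}]\label{thm:LOV}
If $\ell\to\infty$ and $n/\ell^d\to\rho\in(0,1)$, then $D_{\ell,n}\to D(\rho)$.
\end{thm}

Define the matrix polynomial
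\[
D_\ell(\rho)=\sum_{n=0}^{|\Lambda|}\binom{|\Lambda|}{n}\rho^n(1-\rho)^{|\Lambda|-n}D_{\ell,n}.
\]
By Theorem \ref{thm:LOV} and the law of large numbers, $D_\ell(\rho)\to D(\rho)$ for $0<\rho<1$. Also, $D_\ell(0)=D(0)$.

Fix a unit vector $\xi\in\R^d$. The \emph{corrector} is a function $F:\{0,1\}^\Lambda\to\R$ that is a minimizer for every $n$. It does not depend on $\rho$. Set
$j_z=(1-\eta(z))(\xi\cdot z+\nabla_zF)$. Then
\begin{equation}\label{eqn:corrector}
T_{-z}j_z=-j_{-z},\qquad HF=\sum_zp(z)j_z .
\end{equation}
The first identity follows from the definitions, and the second is the Euler--Lagrange equation. Testing the latter against $F$ for each $n$ gives
\begin{equation}\label{eqn:flux}
\xi\cdot D_\ell(\rho)\xi=\sum_zp(z)(\xi\cdot z)\,E_\rho[j_z].
\end{equation}
Both sides are polynomials, so \eqref{eqn:flux} holds for all $\rho\in\C$.

\subsection{Results}
For $0<\alpha\leq\frac12$ and $\ep>0$, let
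\[
\cO_{\alpha,\ep}=\big\{\rho\in\C:|\rho|+|\rho-(1-\alpha)|<(1-\alpha)\cosh\ep\big\}.
\]
This is the interior of an ellipse with foci $0$ and $1-\alpha$.

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $p$ be a nondegenerate jump law. Then $D$ is real analytic on $[0,1)$.

More precisely, there are constants $c,C,m>0$ depending only on $p$ with the following property. If $0<\alpha\leq\frac12$ and $\ep=c\alpha^m$, then
\begin{equation}\label{eqn:main}
|D_\ell(\rho)|\leq C\alpha^{-m}\qquad\text{for all }\rho\in\cO_{\alpha,\ep}\text{ and }\ell\geq\ell_0(\alpha,p).
\end{equation}
The polynomials $D_\ell$ converge locally uniformly in $\cO_{\alpha,\ep}$ to a holomorphic function that agrees with $D$ on $[0,1-\alpha]$.
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item The ellipse contains a disc about the origin. Hence the low density expansion of $D$ converges to $D$ near $\rho=0$.
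\item Take $\alpha=(1-\rho)/2$. Cauchy's estimates then give constants $C',m'$ such that
\[
|D^{(k)}(\rho)|\leq k!\,\big(C'(1-\rho)^{-m'}\big)^{k+1}\qquad(0\leq\rho<1,\ k\geq0).
\]
\item The theorem does not cover the endpoint $\rho=1$. The matrix $D$ is smooth there by \cite{LOV01}, but we do not decide whether it is analytic there.
\item By Vitali's theorem and the convergence on $[0,1)$ noted above, it suffices to prove \eqref{eqn:main}. By polarization, it suffices to bound
$\xi\cdot D_\ell(\rho)\xi$ for real unit vectors $\xi$.
\end{enumerate}
\end{rem}

\section{Tilted norms}\label{sec:tilted}
The argument uses a small parameter $\theta\in(0,\frac16]$ and a large parameter $K\geq1$. They will be chosen in this order, depending only on $p$, and $\ep$ will be chosen last.
From now on, $c$ and $C$ denote positive constants that depend only on $p$. The symbol $C_\alpha$ denotes a quantity of the form $C'\alpha^{-C'}$, where $C'$ may
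depend on $p$, $\theta$ and $K$. No constant depends on $\ell$ or $\ep$.

\subsection{The weights}
Let $\Omega=\{0,1,-1\}^\Lambda$. A site with $\om(x)=0$ is called a \emph{zero} of $\om$. On functions of one variable $i\in\{0,1,-1\}$, define the orthogonal projection
\[
Pg(0)=g(0),\qquad Pg(\pm1)=\tfrac12\big(g(\pm1)-g(\mp1)\big),
\]
and let $Q=1-P$. The operators $P_x$ and $Q_x$ act in the variable $\om(x)$. Below, $P_x$ will represent a hole at $x$. Thus a zero is a site that is certainly a hole.

Fix a smooth even function $\chi_0:\R\to[0,1]$, supported in $(-1,1)$, with $\chi_0(0)=1$. Put $\kappa=\alpha\theta/16$ and $\chi(s)=\chi_0(s/\kappa)$. We assume that
\begin{equation}\label{eqn:eps}
\ep\max\{1,\|\chi'\|_\infty,\|\chi''\|_\infty\}\leq\alpha/8,
\end{equation}
which holds if $\ep\leq1/C_\alpha$. Set
\[
a(s,i)=(\one_{\{i=0\}}-\alpha)\sin s+\ep\chi(s)\,i .
\]
The function $a$ and its first two $s$-derivatives $a'$, $a''$ are bounded by $2$ in absolute value.

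\begin{defn}\label{defn:tilted}
A \textbf{profile} is a function $\vp:\T\to\R$, and $|\vp|$ denotes its $\ell^2$ norm. The weight and the \textbf{tilted norm} associated to $\vp$ are
\[
w_\vp(\om)=\exp\Big(\sum_{x\in\Lambda}a(\vp(x),\om(x))-\frac{|\vp|^2}{2\theta}\Big),\qquad
\|g\|_\vp^2=\sum_{\om\in\Omega}|g(\om)|^2w_\vp(\om).
\]
\end{defn}
We write $\la\cdot,\cdot\ra_\vp$ for the corresponding inner product, and we set
\[
\cE_\vp(g)=\sum_bp_b\|\delta_bg\|^2_\vp,\qquad \cD_\vp(g)=\cE_\vp(g)+\sum_zp(z)\|P_z\nabla_zg\|_\vp^2 .
\]
Note that $\cD_\vp(g)=\sum_\om\cG_g(\om)w_\vp(\om)$, where
\[
\cG_g=\sum_bp_b|\delta_bg|^2+\sum_zp(z)|P_z\nabla_zg|^2
\]
does not depend on $\vp$. Let $X_\vp$ be the gradient of $\log w_\vp$ with respect to $\vp$. Thus
\[
X_\vp(x)=a'(\vp(x),\om(x))-\vp(x)/\theta\quad(x\in\Lambda),\qquad X_\vp(0)=-\vp(0)/\theta .
\]

Let $\sigma_z\vp=\vp(\cdot-z)$. Let $A=-\Delta/(4d)$, where $\Delta$ is the nearest neighbor Laplacian on $\T$, so that $0\leq A\leq1$. Put $\Gamma(\vp)=\la\vp,A\vp\ra$.
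By the Cauchy--Schwarz inequality along paths,
\begin{equation}\label{eqn:holder}
|\vp(x)-\vp(y)|^2\leq C|x-y|\,\Gamma(\vp),\qquad |\sigma_z\vp-\vp|^2\leq C\Gamma(\vp)\quad(z\in\cS).
\end{equation}

\begin{lem}\label{lem:weights}
Let $\vp,\psi$ be profiles, $x,y\in\Lambda$ and $z\in\cS$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $w_\vp\, e^{\la\psi,X_\vp\ra-|\psi|^2/\theta}\leq w_{\vp+\psi}\leq w_\vp\, e^{\la\psi,X_\vp\ra}$.
\item $|\delta_{xy}\log w_\vp|\leq\min\{8,4|\vp(x)-\vp(y)|\}$.
\item $|\log T_zw_\vp-\log w_{\sigma_z\vp}|\leq\min\{4,2|\vp(0)-\vp(-z)|\}$. In particular, $\|T_zg\|_\vp\leq C\|g\|_{\sigma_{-z}\vp}$.
\item $\|P_xg\|_\vp\leq C\|g\|_\vp$, and $|\la P_xg,Q_xh\ra_\vp|\leq C\ep\chi(\vp(x))\|P_xg\|_\vp\|h\|_\vp$.
\end{enumerate}
\end{lem}
\begin{proof}
The second derivative of $a(s,i)-s^2/(2\theta)$ lies in $[-2/\theta,0]$, which gives (i). Part (ii) follows from $|a|,|a'|\leq2$.
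The difference in (iii) equals $a(\vp(-z),\om(z))-a(\vp(0),\om(z))$. For (iv), note that changing $\om(x)$ changes $w_\vp$ by a bounded factor.
Moreover, $Q_xh$ vanishes when $\om(x)=0$. On $\om(x)=\pm1$, the function $Q_xh$ is even, $P_xg$ is odd, and the weight is proportional to $e^{\pm\ep\chi(\vp(x))}$.
\end{proof}

\subsection{Long exchanges}
The next lemma is a weighted form of the usual path argument; compare \cite{Qua92,KL99}. It is the only place where we use the nondegeneracy of $p$.

\begin{lem}\label{lem:path}
Let $x,y\in\Lambda$ and $n=|x-y|\geq1$. There is a path $\gamma$ from $x$ to $y$ consisting of at most $Cn$ bonds such that, for all $g$ and $\vp$,
\begin{equation}\label{eqn:path}
\|\delta_{xy}g\|_\vp^2\leq Cn\exp\big(C\min\{n,\sqrt{n\Gamma(\vp)}\}\big)\sum_{b\in\gamma}\|\delta_bg\|_\vp^2 .
\end{equation}
The same inequality holds with $\one_{E}\delta_{xy}g$ on the left and $\one_{E'}\delta_bg$ on the right. Here $E\subset\Omega$ is arbitrary, and $E'$ is any set containing every configuration
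obtained from one in $E$ by a permutation that moves all but two entries a distance at most $\max_{z\in\cS}|z|$.
\end{lem}
\begin{proof}
Take a self-avoiding path in $\T$ from $x$ to $y$ with at most $Cn$ steps in $\cS$. Suppose that it contains a segment $z,0,z'$. If $z'\neq-z$, replace the segment by $z,z+z',z'$.
If $z'=-z$, choose $z''\in\cS\setminus\{\pm z\}$ and replace it by $z,z+z'',z'',z''-z,-z$. After erasing loops, we have a self-avoiding path $\gamma$ in $\Lambda$.

To exchange the entries at $x$ and $y$, carry the first along $\gamma$ and then carry the second back. Each bond is used at most twice, and every other entry stays within one step of its starting point.
This writes $\delta_{xy}g(\om)$ as a sum of at most $Cn$ terms $\delta_bg(\om')$, where each $\om\mapsto\om'$ is a bijection. By Lemma \ref{lem:weights}(ii),
\[
\big|\log w_\vp(\om)-\log w_\vp(\om')\big|\leq C\sum_{\{u,u'\}\in\gamma}\min\{1,|\vp(u)-\vp(u')|\}\leq C\min\{n,\sqrt{n\Gamma(\vp)}\}.
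\]
Both claims now follow from the Cauchy--Schwarz inequality.
\end{proof}

We will also use the identity
\begin{equation}\label{eqn:conj}
\delta_{xy}T_z=T_z\delta_{x'y'},\qquad\text{where }x'=x-z\text{ for }x\neq z\text{ and }z'=-z .
\end{equation}

\subsection{The cost of a profile}
For $j\geq0$, let $\Pi_j$ be the spectral projection of $A$ for the interval $(4^{-j-1},4^{-j}]$. Let $\Pi_\infty$ be the projection onto the constants.
We call $j<\infty$ \emph{active} for $\vp$ if $\Pi_j\vp\neq0$, and we define
\[
q(\vp)=K\sum_{j\text{ active}}2^{j/4}.
\]
The function $q$ is lower semicontinuous. It is invariant under translations and under $e^{-sA}$.

Let $E_R\subset\Omega$ be the set of configurations with at most two zeros in $B_R$. The cost $q$ grows slowly enough that a bound in all tilted norms forces $E_R$ to have small mass.

\begin{lem}\label{lem:concentration}
There is $R_0=C_\alpha$ with the following property. Suppose that $\cG\geq0$ satisfies $\sum_\om\cG w_\vp\leq Be^{q(\vp)}$ for every profile $\vp$. If $R_0\leq R\leq d\ell$ and
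$|\psi|\leq2\kappa$ pointwise on $B_R$, then
\[
\sum_{\om\in E_R}\cG w_\psi\leq e^{-\sqrt R}\,Be^{q(\psi)} .
\]
\end{lem}
\begin{proof}
Let $x\in B_R$. If $\om(x)\neq0$, then \eqref{eqn:eps} and the choice of $\kappa$ give
\[
X_\psi(x)\leq-\alpha\cos\psi(x)+\frac\alpha8+\frac{2\kappa}\theta\leq-\frac\alpha4 .
\]
If $\om(x)=0$, then $X_\psi(x)\leq3$. Put $\phi=-\one_{B_R}$ and $n=|B_R|\geq cR$. For $R_0$ large, it follows that $\la\phi,X_\psi\ra\geq\alpha n/8$ on $E_R$.

Let $\phi_j=\Pi_j\phi$, $c_j=(j+2)^{-2}$ and $c_\infty=\frac14$. The sum of all the $c_j$ is less than $1$. Hence, at each point of $E_R$, there is some $j\leq\infty$ with $\phi_j\neq0$ and
\[
\la\phi_j,X_\psi\ra\geq y_j:=c_j\alpha n/8 .
\]
By Lemma \ref{lem:weights}(i), for $s>0$ the set where this inequality holds has $\cG w_\psi$-mass at most
\[
e^{-sy_j+s^2|\phi_j|^2/\theta}\sum_\om\cG w_{\psi+s\phi_j}\leq e^{-sy_j+s^2|\phi_j|^2/\theta}\,Be^{q(\psi)+K2^{j/4}} .
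\]
The term $K2^{j/4}$ is absent when $j=\infty$. We take $s=\theta y_j/(2|\phi_j|^2)$.

If $j<\infty$ and $\Pi_j\neq0$, then $\Pi_j$ involves at most $C(2^{-j}\ell)^d$ frequencies. Thus $|\phi_j|^2\leq\min\{n,C2^{-jd}n^2\}$. Also, $|\phi_\infty|^2=n^2\ell^{-d}$.
Put $m_j=\max\{R,2^j\}$ and $m_\infty=R$. In all cases, the mass is at most
\[
Be^{q(\psi)}\exp\big(Km_j^{1/4}-c\theta\alpha^2m_j(\log m_j)^{-4}\big).
\]
Take $R_0$ to be a large multiple of $\alpha^{-8}$, the multiple depending on $p$, $\theta$ and $K$. Then $\alpha^2\geq m_j^{-1/4}$, and the exponent is at most $-2\sqrt{m_j}$. Summing over $j$ proves the lemma.
\end{proof}

\section{The self-diffusion matrix in terms of tilted norms}\label{sec:recast}
For $g:\{0,1\}^\Lambda\to\C$, define an operator on functions on $\Omega$ by
\[
\widehat g=\sum_\eta g(\eta)\prod_{x:\,\eta(x)=1}Q_x\prod_{x:\,\eta(x)=0}P_x .
\]
The map $g\mapsto\widehat g$ is an algebra homomorphism, it sends $1-\eta(x)$ to $P_x$, and it commutes with permutations of the sites. Each $\widehat g$ commutes with multiplication by any function of the set of zeros.
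Let $\Omega_\emptyset$ be the set of configurations that have no zeros.

\begin{prop}\label{prop:recast}
Assume \eqref{eqn:eps} and let $\rho\in\cO_{\alpha,\ep}$. There are functions $f,V:\Omega\to\C$ that vanish on $\Omega_\emptyset$ and have the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\|V\|_\vp\leq1$ for every profile $\vp$.
\item If $J_z=P_z\big((\xi\cdot z)V+\nabla_zf\big)$, then for all $g:\Omega\to\C$,
\begin{equation}\label{eqn:weak}
\sum_bp_b\la\delta_bf,\delta_bg\ra+\sum_zp(z)\la J_z,\nabla_zg\ra=0 .
\end{equation}
\item $|\xi\cdot D_\ell(\rho)\xi|\leq C+C\cD_0(f)^{1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u_\pm\in\C$ satisfy $|u_+|^2+|u_-|^2=1-\alpha$. Define
\[
v(0)=\sqrt\alpha,\qquad v(\pm1)=e^{\mp\ep/2}u_\pm,\qquad v'(i)=e^{\ep i}v(i).
\]
Then $\la v,v'\ra=1$. With $\zeta=u_-\bar u_+$, we have
\[
\la Qv,v'\ra=\tfrac12(1-\alpha)+\cosh\ep\,\Ree\zeta+\sqrt{-1}\,\sinh\ep\,\Imm\zeta .
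\]
The number $\zeta$ can be any point of the disc $|\zeta|\leq(1-\alpha)/2$, so we may choose $u_\pm$ with $\la Qv,v'\ra=\rho$. Let
$Y(\om)=\prod_xv(\om(x))$. Since $w_0Y=\prod_xv'(\om(x))$,
\begin{equation}\label{eqn:expectation}
E_\rho[g]=\la\widehat gY,Y\ra_0\qquad\text{for all }g:\{0,1\}^\Lambda\to\C .
\end{equation}
Split $Y=V+V^0$ with $V^0=\one_{\Omega_\emptyset}Y$, and set $f=\widehat FV$ and $f^0=\widehat FV^0$.

Proof of (i). The numbers $\nu(i)=e^{\ep i}|v(i)|^2$ form a probability vector with $\nu(0)=\alpha$. The function
\[
s\mapsto\log\sum_i\nu(i)e^{a(s,i)-a(0,i)}
\]
vanishes at $s=0$. So does its derivative, because $\chi'(0)=0$. Its second derivative is at most $6$, so it is bounded by $3s^2\leq s^2/(2\theta)$. Taking the product over the sites gives $\|V\|_\vp\leq\|Y\|_\vp\leq1$.

Proof of (ii). The function $V$ is invariant under permutations of the sites. Therefore $J_z=\widehat{j_z}V$, and \eqref{eqn:corrector} gives $T_{-z}J_z=-J_{-z}$ and $Hf=\sum_zp(z)J_z$. Consequently,
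\[
\sum_zp(z)\la J_z,\nabla_zg\ra=\sum_zp(z)\la T_{-z}J_z-J_z,g\ra=-2\la Hf,g\ra,
\]
which is \eqref{eqn:weak}.

Proof of (iii). The pair $f^0,V^0$ also satisfies \eqref{eqn:weak}, with $J_z^0=\widehat{j_z}V^0$. Taking $g=f^0$ shows that $\|J_z^0\|\leq C\|V^0\|$ in the unweighted norm.
Both $\|V^0\|^2$ and $\|w_0V^0\|^2$ are at most $(e^\ep(1-\alpha))^{|\Lambda|}\leq1$. By \eqref{eqn:expectation},
\[
|E_\rho[j_z]|\leq|\la J_z,V\ra_0|+|\la J_z^0,w_0V^0\ra|\leq\|J_z\|_0+C\leq C\cD_0(f)^{1/2}+C .
\]
Now apply \eqref{eqn:flux}.
\end{proof}

\section{Estimates for the corrector and the proof of Theorem \ref{thm:main}}\label{sec:corrector}
The rest of the article is devoted to the following a priori estimate.

\begin{thm}\label{thm:corrector}
There are $\theta$, $K$ and $C'$, depending only on $p$, such that the following holds for $0<\alpha\leq\frac12$, $0<\ep\leq(C'\alpha^{-C'})^{-1}$ and $\ell\geq\ell_0(\alpha,p)$.
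If $f$ and $V$ vanish on $\Omega_\emptyset$ and satisfy (i) and (ii) of Proposition \ref{prop:recast}, then
\[
\cD_\vp(f)\leq C_\alpha e^{q(\vp)}\qquad\text{for every profile }\vp .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c$ small and $m$ large so that $\ep=c\alpha^m$ satisfies \eqref{eqn:eps} and the hypothesis of Theorem \ref{thm:corrector}. Since $q(0)=0$,
Proposition \ref{prop:recast} and Theorem \ref{thm:corrector} give $|\xi\cdot D_\ell(\rho)\xi|\leq C_\alpha$ on $\cO_{\alpha,\ep}$. Increasing $m$ if necessary, we obtain \eqref{eqn:main}.
The remaining assertions follow from Remark \ref{rem:main}(iv), since $\alpha$ is arbitrary.
\end{proof}

\section{Smoothing estimates for the stirring semigroup}\label{sec:smoothing}
Let $\beta=\theta^{-1/2}$ and $S_r=e^{-\beta rA}$. Define
\begin{equation}\label{eqn:gain}
G(\vp,r)=\frac{|\vp|^2-|S_r\vp|^2}{4\theta}=\frac\beta{2\theta}\int_0^r\Gamma(S_s\vp)\,ds .
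\end{equation}
This quantity is invariant under translations of $\vp$, and $G(\vp,r)+G(S_r\vp,s)=G(\vp,r+s)$. We will show that stirring for time $r$ gains the factor $e^{-G(\vp,r)}$.
Throughout this section, $L\geq1$ and $t=L/\beta$.

To estimate gradients, we allow functions $U(\mathbf x,\om)$ that also depend on $n\leq2$ marked sites $\mathbf x\in\Lambda^n$. An exchange of two sites then acts on $\mathbf x$ as well as on $\om$, and
$\delta_{xy}$ and $H$ are defined accordingly. Let $k$ be a positive function on $\Lambda^n$ with
\[
|\log k(\mathbf x)-\log k(\mathbf y)|\leq L^{-1}\sum_i|x_i-y_i| .
\]
We define $\|U\|_{k,\vp}$ and $\cE_{k,\vp}(U)$ using the weight $kw_\vp$. For $|x-y|\leq C$, the proof of \eqref{eqn:path} applies to marked functions without change.

\begin{lem}\label{lem:heat}
Suppose that $\theta$ is small enough and that $\p_sU_s+HU_s=Hg$, where $g$ does not depend on $s$. Then, for $0\leq r\leq t$ and every $\vp$,
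\[
\|U_r\|^2_{k,\vp}\leq Ce^{-G(\vp,r)}\|U_0\|^2_{k,S_r\vp}+C\int_0^re^{-G(\vp,s)}\,\cE_{k,S_s\vp}(g)\,ds .
\]
\end{lem}
\begin{proof}
At time $s\in[0,r]$, let $\psi=S_{r-s}\vp$, $W=kw_\psi$, $\Gamma=\Gamma(\psi)$ and $I=\|U_s\|^2_{k,\psi}$. We abbreviate $\cE=\cE_{k,\psi}$. Since $\p_s\psi=\beta A\psi$,
\begin{equation}\label{eqn:I prime}
I'=2\Ree\la Hg-HU,WU\ra+\beta\sum|U|^2W\sum_{x\in\Lambda}(A\psi)(x)\,Z_x-\frac{\beta\Gamma}\theta I,
\end{equation}
where $Z_x=a'(\psi(x),\om(x))$.

An exchange at bounded distance changes $W$ by a bounded factor, and only boundedly many such exchanges affect the marks. Lemma \ref{lem:weights}(ii) therefore gives
\begin{equation}\label{eqn:grad W}
\sum_{|x-y|\leq C}|\delta_{xy}W|^2\leq C(\Gamma+L^{-2})W^2 .
\end{equation}
By the product rule $\delta_b(WU)=W\delta_bU+(\delta_bW)(U+\delta_bU)$, it follows that
\begin{equation}\label{eqn:first term}
2\Ree\la Hg-HU,WU\ra\leq-\tfrac12\cE(U)+C\cE(g)+C(\Gamma+L^{-2})I .
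\end{equation}

For the second term of \eqref{eqn:I prime}, set $Z_0=Z_{e_1}$, where $e_1$ is a unit coordinate vector. Summation by parts gives
\[
\sum_{x\in\Lambda}(A\psi)(x)Z_x=\frac1{4d}\sum_{\{x,y\}}(\psi(x)-\psi(y))(Z_x-Z_y)-(A\psi)(0)Z_{e_1},
\]
where the sum runs over the nearest neighbor edges of $\T$. For such an edge, let $\tilde x,\tilde y$ be its endpoints with $0$ replaced by $e_1$. The difference $Z_x-Z_y$ equals
\[
O_{xy}=a'(\psi(\tilde x),\om(\tilde x))-a'(\psi(\tilde x),\om(\tilde y))
\]
up to an error of at most $2|\psi(\tilde x)-\psi(\tilde y)|$. The function $O_{xy}$ is bounded, and it changes sign when $\tilde x$ and $\tilde y$ are exchanged. Hence
\[
\Big|\sum|U|^2WO_{xy}\Big|\leq C\sum\big|\delta_{\tilde x\tilde y}(|U|^2W)\big|\leq CI^{1/2}\|\delta_{\tilde x\tilde y}U\|_{k,\psi}+C\sum|U|^2|\delta_{\tilde x\tilde y}W| .
\]
We sum over the edges, using \eqref{eqn:path} and \eqref{eqn:grad W}. The second term of \eqref{eqn:I prime} is then at most
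\[
C\beta\big(\Gamma I\,\cE(U)\big)^{1/2}+C\beta(\Gamma+L^{-2})I+2\beta|(A\psi)(0)|\,I .
\]
The first of these terms is bounded by $\frac12\cE(U)+C\beta^2\Gamma I$. For small $\theta$ we have $C\beta^2\leq\beta/(4\theta)$. Combining this with \eqref{eqn:first term} yields
\begin{equation}\label{eqn:gronwall}
I'\leq\Big(-\frac{3\beta\Gamma}{4\theta}+\frac{C\beta}{L^2}+2\beta|(A\psi)(0)|\Big)I+C\cE(g).
\end{equation}

Let $\lambda$ run over the eigenvalues of $A$ in the orthonormal Fourier basis, and let $\widehat\vp_\lambda$ be the corresponding coefficients of $\vp$. The Cauchy--Schwarz inequality and $(1-x)^2\leq1-x^2$ for $0\leq x\leq1$ give
\[
\int_0^s\beta|(AS_{s'}\vp)(0)|\,ds'\leq|\T|^{-1/2}\sum_\lambda(1-e^{-\beta s\lambda})|\widehat\vp_\lambda|\leq\big(4\theta G(\vp,s)\big)^{1/2}.
\]
Also, $\beta t/L^2\leq1$. Thus the integral over $[r-s,r]$ of the coefficient of $I$ in \eqref{eqn:gronwall} is at most
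\[
-\tfrac32G(\vp,s)+C+4\big(\theta G(\vp,s)\big)^{1/2}\leq-G(\vp,s)+C .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{prop}\label{prop:smoothing}
Suppose that $\theta$ is small enough and that $\cD_\psi(f)\leq Be^{q(\psi)}$ for every profile $\psi$. Let $\bar f=e^{-tH}f$ and $h=f-\bar f$. Then, for every profile $\vp$,
\begin{align}
\|h\|_\vp^2&\leq CBe^{q(\vp)}\int_0^te^{-G(\vp,s)}\,ds,\label{eqn:h bound}\\
\cD_\vp(\bar f)&\leq CL^Ce^{-G(\vp,t)/2}\,Be^{q(\vp)} .\label{eqn:fbar bound}
\end{align}
\end{prop}
\begin{proof}
Let $f_s=e^{-sH}f$. To obtain \eqref{eqn:h bound}, apply Lemma \ref{lem:heat} without marks to $U_s=f-f_s$ and $g=f$.

For \eqref{eqn:fbar bound}, put $B'=e^{G(\vp,t)/2}Be^{q(\vp)}$. We first treat the stirring gradient. The function
\[
\Psi_s(x,y,\om)=\delta_{xy}f_s(\om)
\]
of two marks satisfies $\p_s\Psi+H\Psi=0$. This is because conjugating the exchange of $x$ and $y$ by a permutation gives the exchange of their images. Take $k(x,y)=e^{-|x-y|/L}$, and let $\psi$ be
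a translate of $S_t\vp$. In \eqref{eqn:path} we have $C\sqrt{n\Gamma(\psi)}\leq n/(2L)+CL\Gamma(\psi)$. Since $\Gamma(S_s\vp)$ is nonincreasing in $s$, \eqref{eqn:gain} gives $L\Gamma(\psi)\leq2\theta G(\vp,t)$.
A given bond lies on the chosen paths of at most $Cn^{2d}$ pairs at distance $n$. Hence, for small $\theta$,
\begin{equation}\label{eqn:Psi zero}
\|\Psi_0\|^2_{k,\psi}\leq CL^Ce^{C\theta G(\vp,t)}\cE_\psi(f)\leq CL^CB' .
\end{equation}
Lemma \ref{lem:heat} now shows that, for $0\leq s\leq t$ and every translate $\psi$ of $S_{t-s}\vp$,
\begin{equation}\label{eqn:stirring gradient}
\cE_\psi(f_s)\leq C\|\Psi_s\|^2_{k,\psi}\leq CL^Ce^{-G(S_{t-s}\vp,s)}B' .
\end{equation}
The case $s=t$ is the required bound for $\cE_\vp(\bar f)$.

Next fix $z\in\cS$, and consider the function $\Phi_s(y,\om)=P_y\nabla_zf_s(\om)$ of one mark, with $k(y)=e^{-|y|/L}$. It satisfies
\[
\p_s\Phi+H\Phi=P_y(HT_z-T_zH)f_s=:\Theta_s .
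\]
By \eqref{eqn:conj}, the operator $T_z^{-1}HT_z-H$ is a bounded linear combination of the $\delta_{xx'}$ with $|x|,|x'|\leq C$. Therefore, by Lemmas \ref{lem:weights} and \ref{lem:path} and by \eqref{eqn:stirring gradient},
\begin{equation}\label{eqn:source}
\|\Theta_s\|^2_{k,S_{t-s}\vp}\leq CL^d\,\cE_{\sigma_{-z}S_{t-s}\vp}(f_s)\leq CL^Ce^{-G(S_{t-s}\vp,s)}B' .
\end{equation}
To bound the initial value, note that $P_yg$ is obtained from $P_z(g+\delta_{yz}g)$ by exchanging $y$ and $z$. Take $g=\nabla_zf$. By \eqref{eqn:conj},
\begin{equation}\label{eqn:mixed}
\delta_{yz}\nabla_zf=T_z\delta_{y'z'}f-\delta_{yz}f .
\end{equation}
Thus, for $\psi=S_t\vp$,
\[
\|P_y\nabla_zf\|_\psi\leq C\big(\|P_z\nabla_zf\|_\psi+\|\delta_{y'z'}f\|_{\sigma_{-z}\psi}+\|\delta_{yz}f\|_\psi\big).
\]
Square this, multiply by $k(y)$ and sum over $y$. By \eqref{eqn:Psi zero}, we get $\|\Phi_0\|^2_{k,S_t\vp}\leq CL^CB'$. Duhamel's formula, Lemma \ref{lem:heat} and \eqref{eqn:source} then give
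\begin{align*}
\|\Phi_t\|_{k,\vp}&\leq Ce^{-G(\vp,t)/2}\|\Phi_0\|_{k,S_t\vp}+C\int_0^te^{-G(\vp,t-s)/2}\|\Theta_s\|_{k,S_{t-s}\vp}\,ds\\
&\leq CL^Ce^{-G(\vp,t)/2}(B')^{1/2}.
\end{align*}
Here we used the additivity of $G$ and $t\leq L$. Since $\|P_z\nabla_z\bar f\|_\vp\leq C\|\Phi_t\|_{k,\vp}$, this proves \eqref{eqn:fbar bound}.
\end{proof}

\section{Proof of Theorem \ref{thm:corrector}}\label{sec:proof}
We may assume that $\cG_f$ is not identically zero. The function $e^{-q(\psi)}\cD_\psi(f)$ is upper semicontinuous in $\psi$ and tends to $0$ as $|\psi|\to\infty$. It therefore attains its maximum $B>0$.
From now on, $\vp$ denotes a maximizer, and
\[
w=w_\vp,\qquad\Gamma=\Gamma(\vp),\qquad M^2=\cD_\vp(f)=Be^{q(\vp)} .
\]
Since $B\leq M^2$, it suffices to show that $M\leq C_\alpha$. We will use \eqref{eqn:weak} with the test function $wh$, where $h$ is a high frequency part of $f$.
For every translate $\psi$ of $\vp$, we have
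\begin{equation}\label{eqn:translates}
\cD_\psi(f)\leq M^2,\qquad\|J_z\|_\psi\leq C(M+1).
\end{equation}

\subsection{The choice of $h$}\label{subsec:h}
If $\vp$ is constant, we set $h=f$ and $\bar f=0$.

Suppose instead that $\vp$ is not constant. Let $j$ be its smallest active index, and let $\psi=\Pi_j\vp$. By Lemma \ref{lem:weights}(i) and the Cauchy--Schwarz inequality,
\[
\cD_{\vp+\psi}(f)\,\cD_{\vp-\psi}(f)\geq e^{-2|\psi|^2/\theta}M^4 .
\]
On the other hand, $q(\vp+\psi)=q(\vp)$ and $q(\vp-\psi)=q(\vp)-K2^{j/4}$. By maximality, the left side is at most $e^{-K2^{j/4}}M^4$. Hence $|\psi|^2\geq\frac12\theta K2^{j/4}$, and
\[
\Gamma\geq4^{-j-1}|\psi|^2\geq\tfrac18\theta K\,4^{-7j/8}.
\]
Define
\begin{equation}\label{eqn:L}
L=\max\Big\{1,\Big(\frac{\theta K}{8\Gamma}\Big)^{8/7}\Big\},\qquad\text{so that}\qquad L\leq4^j,\quad L\Gamma\geq\tfrac18\theta KL^{1/8}.
\end{equation}
Let $t=L/\beta$, $\bar f=e^{-tH}f$ and $h=f-\bar f$.

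The spectral support of $\vp$ lies in $[0,4^{-j}]\subset[0,1/L]$. Therefore $\Gamma(S_s\vp)\geq e^{-2}\Gamma$ for $s\leq t$, and
\[
G(\vp,s)\geq c\beta s\Gamma/\theta\quad(0\leq s\leq t),\qquad G(\vp,t)\geq cKL^{1/8}.
\]
By \eqref{eqn:fbar bound}, every translate $\psi$ of $\vp$ satisfies
\begin{equation}\label{eqn:fbar small}
\cD_\psi(\bar f)\leq CL^Ce^{-cKL^{1/8}}M^2\leq\varrho_K^2M^2,\qquad\text{where }\varrho_K^2=\sup_{s\geq1}Cs^Ce^{-cKs^{1/8}} .
\end{equation}
Note that $\varrho_K\to0$ as $K\to\infty$. We assume that $\varrho_K\leq1$, so that $\cD_\psi(h)\leq4M^2$.

For $z\in\cS$ and $\mu\in\R$, put $\vp^\mu=\vp+\mu(\sigma_{-z}\vp-\vp)$. The Fourier coefficients of $\vp^\mu$ are those of $\vp$ multiplied by numbers $1+\mu(\zeta-1)$ with $|\zeta|=1$, and
\[
|1+\mu(\zeta-1)|^2=1+(\mu^2-\mu)|\zeta-1|^2 .
\]
If $\mu\notin(0,1)$, it follows that $q(\vp^\mu)=q(\vp)$ and $G(\vp^\mu,s)\geq G(\vp,s)$. Thus \eqref{eqn:h bound} gives
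\begin{equation}\label{eqn:h small}
\Gamma\,\|h\|^2_{\vp^\mu}\leq C\theta^{3/2}M^2\qquad(\mu\notin(0,1)).
\end{equation}
The bounds $\cD_\psi(\bar f)\leq\varrho_K^2M^2$, $\cD_\psi(h)\leq4M^2$ and \eqref{eqn:h small} also hold when $\vp$ is constant. In both cases, $h$ vanishes on $\Omega_\emptyset$.

\subsection{Estimate of the full gradient}\label{subsec:gradient}
We claim that, for $z\in\cS$,
\begin{equation}\label{eqn:full gradient}
\chi(\vp(z))\neq0\quad\Longrightarrow\quad\|\nabla_zh\|_\vp\leq C_\alpha M .
\end{equation}
In this subsection, $\psi$ ranges over the two profiles $\vp$ and $\sigma_{-z}\vp$. Let $R_1=c\kappa^2/\Gamma$, with $R_1=\infty$ if $\Gamma=0$.
Since $|\vp(z)|<\kappa$, \eqref{eqn:holder} shows that for small $c$ both profiles are bounded by $2\kappa$ on $B_R$ whenever $1\leq R\leq R_1$.

Let $R_0$ be as in Lemma \ref{lem:concentration}. We may assume that $R_0\geq C\max_{z\in\cS}|z|$ and $\ell\geq R_0$. If $R_1<R_0$, then $1/\Gamma\leq C_\alpha$. In this case
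\eqref{eqn:full gradient} follows from \eqref{eqn:h small}, because $\|\nabla_zh\|_\vp\leq C\sum_\psi\|h\|_\psi$.

Assume now that $R_1\geq R_0$. Let $R$ range over the numbers $2^iR_0$, $i\geq0$, that do not exceed $\min\{R_1,d\ell\}$, and let $R_*$ be the largest of them.
Let $N_R$ be the set of configurations with no zero in $B_{2R}$. We decompose $\Omega$ into the complement of $N_{R_0}$, the sets $N_R\setminus N_{2R}$ with $R<R_*$, and $N_{R_*}$.

Suppose that $\om(x)=0$. Then $\om^{xz}$ has a zero at $z$, so $\nabla_zh$ and $P_z\nabla_zh$ agree at $\om^{xz}$. By \eqref{eqn:mixed},
\begin{equation}\label{eqn:bring hole}
\nabla_zh(\om)=(P_z\nabla_zh)(\om^{xz})-(\delta_{x'z'}h)(\tau_z\om)+(\delta_{xz}h)(\om).
\end{equation}
On the complement of $N_{R_0}$, we may take $x\in B_{2R_0}$. Summing over $x$ and using Lemmas \ref{lem:weights} and \ref{lem:path}, we find that
\begin{equation}\label{eqn:first shell}
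\|\one_{\Omega\setminus N_{R_0}}\nabla_zh\|_\vp^2\leq CR_0^C\sum_\psi\cD_\psi(h)\leq C_\alpha M^2 .
\end{equation}
The exponential factor in \eqref{eqn:path} is bounded here and below, because $R\Gamma\leq C$.

On $N_R\setminus N_{2R}$, we may take $x\in B_{4R}$. Expand the two long exchanges in \eqref{eqn:bring hole} by Lemma \ref{lem:path}. In each configuration that occurs, all but two entries of $\om$ have moved
a bounded distance. Since $\om$ has no zero in $B_{2R}$, these configurations lie in $E_R$. Therefore
\[
\|\one_{N_R\setminus N_{2R}}\nabla_zh\|_\vp^2\leq CR^C\sum_\psi\sum_{\om\in E_R}\cG_hw_\psi\leq CR^Ce^{-\sqrt R}M^2+CR^C\sum_\psi\cD_\psi(\bar f).
\]
In the last step we used $\cG_h\leq2\cG_f+2\cG_{\bar f}$ and applied Lemma \ref{lem:concentration} to $\cG_f$. The term with $\bar f$ is absent if $\vp$ is constant. Otherwise, \eqref{eqn:L} gives $R_1\leq CL$, and we use the first inequality in
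\eqref{eqn:fbar small}. In both cases,
\begin{equation}\label{eqn:shells}
\sum_{R<R_*}\|\one_{N_R\setminus N_{2R}}\nabla_zh\|_\vp^2\leq CM^2 .
\end{equation}

It remains to treat $N_{R_*}$. If $R_1\geq d\ell$, then $B_{2R_*}=\Lambda$. Thus $N_{R_*}=\Omega_\emptyset$, and $\nabla_zh$ vanishes there. If $R_1<d\ell$, then $\vp$ is not constant and $R_*>R_1/2$. Moreover,
$L\leq C_\alpha R_1^{8/7}$ by \eqref{eqn:L}. By \eqref{eqn:h bound}, the function $|h|^2$ satisfies the hypothesis of Lemma \ref{lem:concentration} with $CLB$ in place of $B$. Hence
\begin{equation}\label{eqn:tail}
\|\one_{N_{R_*}}\nabla_zh\|_\vp^2\leq C\sum_\psi\|\one_{E_{R_*}}h\|_\psi^2\leq CLe^{-\sqrt{R_*}}M^2\leq C_\alpha M^2 .
\end{equation}
Adding \eqref{eqn:first shell}, \eqref{eqn:shells} and \eqref{eqn:tail} proves \eqref{eqn:full gradient}.

\subsection{Estimate of the differences of the weight}\label{subsec:weight}
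We show that
\begin{align}
\sum_bp_b\big|\la\delta_bf,(\delta_bw)(h+\delta_bh)\ra\big|&\leq C\theta^{3/4}M^2,\label{eqn:weight one}\\
\big|\la J_z,(\nabla_zw)T_zh\ra\big|&\leq C\theta^{1/4}M(M+1).\label{eqn:weight two}
\end{align}
If $\vp$ is constant, then $w$ is invariant under permutations and both left sides vanish. Assume that $\Gamma>0$. By Lemma \ref{lem:weights}(ii), the left side of \eqref{eqn:weight one} is at most
$CM\Gamma^{1/2}\|h\|_\vp$. So \eqref{eqn:weight one} follows from \eqref{eqn:h small}.

For \eqref{eqn:weight two}, write $\nabla_zw=(\sqrt{T_zw}+\sqrt w)(\sqrt{T_zw}-\sqrt w)$. Use the Cauchy--Schwarz inequality, \eqref{eqn:translates} and Lemma \ref{lem:weights}(iii), and change variables by $\tau_z$. This gives
\[
\big|\la J_z,(\nabla_zw)T_zh\ra\big|^2\leq C(M+1)^2\sum_\om|h|^2\big(\sqrt w-\sqrt{T_{-z}w}\big)^2 .
\]
Let $w'=w_{\vp^1}=w_{\sigma_{-z}\vp}$. By Lemma \ref{lem:weights}(iii) and \eqref{eqn:holder}, we have $(\sqrt{w'}-\sqrt{T_{-z}w})^2\leq C\Gamma w'$. In view of \eqref{eqn:h small}, it is enough to prove that
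\begin{equation}\label{eqn:variance}
\sum_\om|h|^2\big(\sqrt w-\sqrt{w'}\big)^2\leq C\theta^{1/2}M^2 .
\end{equation}
If $\Gamma\geq\theta/4$, the left side is at most $\|h\|_{\vp^0}^2+\|h\|^2_{\vp^1}$, and \eqref{eqn:h small} gives the bound.

If $\Gamma<\theta/4$, let $\mu=(\theta/\Gamma)^{1/2}>2$, $\phi=\sigma_{-z}\vp-\vp$ and $y=\la\phi,X_\vp\ra$. By \eqref{eqn:holder}, $|\phi|^2/\theta\leq C\mu^{-2}$. Lemma \ref{lem:weights}(i) then gives
\[
|\log(w'/w)-y|\leq C\mu^{-2},\qquad we^{\pm\mu y}\leq Cw_{\vp^{\pm\mu}} .
\]
Consequently,
\[
\big(\sqrt w-\sqrt{w'}\big)^2\leq C(y^2+\mu^{-4})e^{|y|}w\leq C\mu^{-2}e^{\mu|y|}w\leq\frac{C\Gamma}\theta\big(w_{\vp^\mu}+w_{\vp^{-\mu}}\big).
\]
Again \eqref{eqn:variance} follows from \eqref{eqn:h small}. This proves \eqref{eqn:weight two}.

\subsection{End of the proof of Theorem \ref{thm:corrector}}
Take $g=wh$ in \eqref{eqn:weak}. We have
\[
\delta_b(wh)=w\,\delta_bh+(\delta_bw)(h+\delta_bh),\qquad\nabla_z(wh)=wP_z\nabla_zh+wQ_z\nabla_zh+(\nabla_zw)T_zh .
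\]
The terms that contain differences of $w$ are bounded by \eqref{eqn:weight one} and \eqref{eqn:weight two}. Since $J_z=P_zJ_z$, Lemma \ref{lem:weights}(iv), \eqref{eqn:translates} and \eqref{eqn:full gradient} give
\[
|\la J_z,Q_z\nabla_zh\ra_\vp|\leq C_\alpha\ep\,M(M+1).
\]
In the remaining terms, substitute $h=f-\bar f$ and $J_z=P_z\nabla_zf+(\xi\cdot z)P_zV$. Since $\|V\|_\vp\leq1$, $\cD_\vp(\bar f)\leq\varrho_K^2M^2$ and $\cD_\vp(h)\leq4M^2$,
\[
\Ree\Big(\sum_bp_b\la\delta_bf,\delta_bh\ra_\vp+\sum_zp(z)\la J_z,P_z\nabla_zh\ra_\vp\Big)\geq M^2-\varrho_KM^2-CM .
\]
Altogether,
\[
M^2\leq\big(C\theta^{1/4}+\varrho_K+C_\alpha\ep\big)M^2+\big(C+C_\alpha\ep\big)M .
\]
First choose $\theta$ so small that the results of Section \ref{sec:smoothing} hold and $C\theta^{1/4}\leq\frac14$. Next choose $K$ so that $\varrho_K\leq\frac14$. Both choices depend only on $p$.
Finally, require that $\ep$ satisfy \eqref{eqn:eps} and $C_\alpha\ep\leq\frac14$. This is a condition of the form stated in the theorem. Then $M\leq C$, and Theorem \ref{thm:corrector} follows. \qed

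\begin{thebibliography}{GGMN}

\bibitem[Arr83]{Arr83}
R.~Arratia.
\newblock The motion of a tagged particle in the simple symmetric exclusion system on $\Z$.
\newblock {\em Ann.\ Probab.}, 11:362--373, 1983.

\bibitem[Bel05]{Bel05}
J.~Beltr\'an.
\newblock Regularity of diffusion coefficient for nearest neighbor asymmetric simple exclusion on $\Z$.
\newblock {\em Stochastic Process.\ Appl.}, 115:1451--1474, 2005.

\bibitem[Ber02]{Ber02}
C.~Bernardin.
\newblock Regularity of the diffusion coefficient for lattice gas reversible under Bernoulli measures.
\newblock {\em Stochastic Process.\ Appl.}, 101:43--68, 2002.

\bibitem[Dav87]{Dav87}
E.B.~Davies.
\newblock Explicit constants for Gaussian upper bounds on heat kernels.
\newblock {\em Amer.\ J.\ Math.}, 109:319--333, 1987.

\bibitem[DG16]{DG16}
M.~Duerinckx and A.~Gloria.
\newblock Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius--Mossotti formulas.
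\newblock {\em Arch.\ Ration.\ Mech.\ Anal.}, 220:297--361, 2016.

\bibitem[GGMN]{GGMN}
A.~Giunti, C.~Gu, J.-C.~Mourrat, and M.~Nitzschner.
\newblock Smoothness of the diffusion coefficients for particle systems in continuous space.
\newblock arXiv:2112.06123.

\bibitem[GZ]{GZ}
C.~Gu and W.~Zhao.
\newblock The diffusivity of supercritical Bernoulli percolation is infinitely differentiable.
\newblock arXiv:2506.07158.

\bibitem[Jar06]{Jar06}
M.~Jara.
\newblock Finite-dimensional approximation for the diffusion coefficient in the simple exclusion process.
\newblock {\em Ann.\ Probab.}, 34:2365--2381, 2006.

\bibitem[KL99]{KL99}
C.~Kipnis and C.~Landim.
\newblock {\em Scaling Limits of Interacting Particle Systems}.
\newblock Springer, 1999.

\bibitem[KV86]{KV86}
C.~Kipnis and S.R.S.~Varadhan.
\newblock Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions.
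\newblock {\em Comm.\ Math.\ Phys.}, 104:1--19, 1986.

\bibitem[LOV01]{LOV01}
C.~Landim, S.~Olla, and S.R.S.~Varadhan.
\newblock Symmetric simple exclusion process: regularity of the self-diffusion coefficient.
\newblock {\em Comm.\ Math.\ Phys.}, 224:307--321, 2001.

\bibitem[LOV02]{LOV02}
C.~Landim, S.~Olla, and S.R.S.~Varadhan.
\newblock Finite-dimensional approximation of the self-diffusion coefficient for the exclusion process.
\newblock {\em Ann.\ Probab.}, 30:483--508, 2002.

\bibitem[MJB]{MJB}
J.~Mason, R.L.~Jack, and M.~Bruna.
\newblock Macroscopic behaviour in a two-species exclusion process via the method of matched asymptotics.
\newblock arXiv:2203.01038.

\bibitem[Qua92]{Qua92}
J.~Quastel.
\newblock Diffusion of color in the simple exclusion process.
\newblock {\em Comm.\ Pure Appl.\ Math.}, 45:623--679, 1992.

\bibitem[Spo90]{Spo90}
H.~Spohn.
\newblock Tracer diffusion in lattice gases.
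\newblock {\em J.\ Statist.\ Phys.}, 59:1227--1239, 1990.

\bibitem[Sue05]{Sue05}
M.~Sued.
\newblock Regularity properties of the diffusion coefficient for a mean zero exclusion process.
\newblock {\em Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.}, 41:1--33, 2005.

\bibitem[Var94]{Var94}
S.R.S.~Varadhan.
\newblock Regularity of self-diffusion coefficient.
\newblock In {\em The Dynkin Festschrift}, Progr.\ Probab.\ 34, pages 387--397. Birkh\"auser, 1994.

\end{thebibliography}

\end{document}
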